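\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
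\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\contr}{\mathbin{\lrcorner}}

\title[Complete intersections and Murphy's law]{Deformations of complete intersections and Murphy's law for surfaces in abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian variety. We compute, up to a smooth factor, the Kuranishi space of a smooth complete intersection of ample divisors with proportional classes in $A\times\PP^{n-1}$, with no genericity or sufficient ampleness assumption. Two cases in irregularity at most $3$ have to be excluded. We then show that, if $A\times\PP^{n-1}$ has dimension at least $4$, its canonically polarized surfaces realize every singularity type defined over $\Z$. The bound is sharp. In particular, surfaces with ample cotangent bundle in any given abelian fourfold satisfy Murphy's law.

Mathematics Subject Classification (2020): 14D15, 14J29, 14K12, 14M10.
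\end{abstract}

\maketitle

\section*{Introduction}

Two analytic germs $Z,Z'$ have the same \emph{singularity type}, written $Z\sim Z'$, if $Z\times\C^a\cong Z'\times\C^b$ for some $a,b$. A germ is \emph{defined over $\Z$} if it is the germ of a finite type $\Z$-scheme at a complex point. A class of manifolds satisfies \emph{Murphy's law} if every such germ has the type of the Kuranishi space $\Def(S)$ of some $S$ in the class. Vakil \cite{Va} established this law for regular surfaces with very ample canonical bundle. He also observed that no other type can occur on a moduli space of finite type over $\Z$, such as that of canonically polarized manifolds.

Irregular examples were studied by Manetti \cite{Ma}. Let $A$ be an abelian variety of dimension $q\ge1$ and put
\[X=A\times\PP^{n-1},\qquad N=\dim X=q+n-1.\]
The main theorem of \cite{Ma} concerns an intersection $S$ of at most $N-2$ hypersurfaces of $X$ which are \emph{generic}, \emph{sufficiently ample} and \emph{homologous} to each other. It states that $\Def(S)\sim C(q,\fsl_n)$, the scheme of commuting $q$-tuples of traceless $n\times n$ matrices. In this paper we drop the first two assumptions and weaken the third. We then determine all the types that arise when $S$ is no longer required to be a complete intersection.

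\medskip
\textbf{Example.} In an abelian fourfold, let $S$ be the base locus of a general pencil of very ample divisors. Then $S$ is obstructed, and $\Def(S)$ has the type of the cone over the Segre variety $\PP^3\times\PP^2$. If one of the two divisors cutting out $S$ is replaced by a general translate, the intersection becomes unobstructed.
\medskip

For a finite dimensional graded Lie algebra $\g=\bigoplus_{j\le0}\g^j$, consider the affine scheme
\[C(q,\g)=\Big\{x\in\bigoplus_{j\ge1}{\textstyle\bigwedge^j}\C^q\otimes\g^{1-j}\;\Big|\;[x,x]=0\Big\}.\]
When $\g=\g^0$ this is the usual commuting scheme.

Let $D_1,\dots,D_m$ be effective ample divisors on $X$, with $1\le m\le N-2$, whose scheme-theoretic intersection $S$ is smooth of codimension $m$. We refer to such an $S$ as a \emph{complete intersection}. If $n\ge2$, let $d_i$ be the degree of $D_i$ on $\PP^{n-1}$. We call $S$ \emph{exceptional} if $n\ge2$ and either
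\[\dim S=2\ \text{ and }\ d_1+\dots+d_m=n,\qquad\text{or}\qquad q=2\ \text{ and some }d_i=1.\]
This never happens if $q\ge4$ or $n=1$.

Take the exterior algebra on generators $\xi_1,\dots,\xi_m$ of degree $-1$, and write $\xi_J=\prod_{j\in J}\xi_j$ for $J\subset\{1,\dots,m\}$. Let $\g$ be the graded Lie algebra spanned by those derivations $\xi_J\,\partial/\partial\xi_i$ for which $D_i$ is linearly equivalent to $\sum_{j\in J}D_j$.

\begin{theoA}
Let $S\subset X$ be a complete intersection which is not exceptional, and assume that the homology classes of the $D_i$ are proportional. Then
\[\Def(S)\sim C(q,\fsl_n)\times C(q,\g).\]
In particular, if the $D_i$ are homologous and fall into linear equivalence classes of sizes $m_1,\dots,m_t$, then
\[\Def(S)\sim C(q,\fsl_n)\times C(q,\fsl_{m_1})\times\dots\times C(q,\fsl_{m_t}).\]
\end{theoA}

Manetti's theorem is the case $m_1=\dots=m_t=1$. Neither exception can be removed (Remark~\ref{rem.exc}). For an abelian variety of Picard number one, Theorem A covers every complete intersection.

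Complete intersections in an abelian variety do not satisfy Murphy's law, even if arbitrary ample classes are allowed (Proposition~\ref{prop.nomurphy}). Other subvarieties do.

\begin{theoB}
Let $A$ be any abelian variety of dimension $q\ge1$, let $n\ge1$ with $N=q+n-1\ge4$, and let $2\le k\le (N+1)/2$. For every germ $Z$ defined over $\Z$ there is a smooth subvariety $S\subset A\times\PP^{n-1}$ of dimension $k$, with very ample canonical bundle, such that
\[\Def(S)\sim Z.\]
The projection $S\to A$ is the Albanese map, and its image has dimension $\min(k,q)$. If $n=1$ and $2k\le q$, one can also require the cotangent bundle of $S$ to be ample.
\end{theoB}

Thus, for $N\ge4$, the canonically polarized surfaces in $X$ realize exactly the types defined over $\Z$. For $N=3$ at most two types occur (Proposition~\ref{prop.three}). The inequality $2k\le q$ is necessary for a subvariety of $A$ to have ample cotangent bundle. If the abelian variety may be chosen and the canonical bundle is unrestricted, we can decide every dimension.

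\begin{corC}
The $k$-dimensional submanifolds of $q$-dimensional abelian varieties satisfy Murphy's law if and only if $2\le k\le q-2$.
\end{corC}

We do not compute $\Def(S)$ for complete intersections with non-proportional classes, and we do not know whether Theorem B extends beyond $k\le(N+1)/2$.

The paper has two parts. Sections 2 and 3 prove Theorem A by means of a weight decomposition of the derivations of the Koszul complex. Such derivations were used for embedded deformations by Iacono and Manetti \cite{IM}, and vanishing criteria like Lemma~\ref{lem.zero} go back to Borcea and Wehler \cite{Bo,We}. The last step of the proof follows \cite[Theorem 5.3]{Ma}. Commuting schemes also govern deformations of flat bundles on tori; see the appendix by Kasuya and Zhang in \cite{Zh}.

Sections 4--7 prove Theorem B. As in \cite{Va}, we start from Mn\"ev's universality theorem. Instead of taking branched covers, we encode a plane configuration in a coherent sheaf on $X$, replace the sheaf by a vector bundle, and take a degeneracy locus. The use of syzygies to pass to vector bundles with the same deformation theory is known in other settings, from Joyce and Song \cite{JS} and from Fantechi and Mir\'o-Roig \cite{FM}. The argument for the cotangent bundle is modelled on Debarre's work \cite{De}.

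\section{Notation and standard facts}

The ground field is $\C$, and manifolds are compact and connected. The symbols $A,X,q,n,N$ keep their meaning throughout. We use the following vanishing results freely.
\begin{itemize}
\item An ample line bundle on $X$ has cohomology only in degree $0$, and its inverse only in degree $N$. A nontrivial element of $\Pic^0(X)$ has no cohomology.
\item For $e,d\ge1$ and $i<e$, Bott's formula gives
\begin{equation}\label{eq.bott}
H^i(\PP^e,T_{\PP^e}(-d))\ne0\quad\Longrightarrow\quad (i,d)=(0,1)\ \text{ or }\ (i,d)=(e-1,e+1).
\end{equation}
\end{itemize}

For coherent sheaves $G_1,\dots,G_l$ on a projective manifold $Y$, we denote by $\Def(Y;G_1,\dots,G_l)$ the functor of deformations of $Y$ together with the $G_i$, over local Artin $\C$-algebras. All our deformation functors have hulls, by Schlessinger's criterion. We write $\sim$ between functors or germs when their hulls become isomorphic after adjoining formal variables. This holds for two functors related by a smooth morphism. For analytic germs it agrees with the previous meaning of $\sim$, by Artin's theorem \cite{Ar}.

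We recall the standard smoothness criterion (see \cite{Ma2}): a morphism of deformation functors is smooth if it is surjective on tangent spaces and injective on complete obstruction spaces. For the functor $\Def_M$ of a differential graded Lie algebra (DGLA) $M$, these spaces are $H^1(M)$ and $H^2(M)$. The long exact cohomology sequence then gives the following.

\begin{lemma}\label{lem.smooth}
A morphism of DGLAs induces a smooth morphism of deformation functors if it is a quasi-isomorphism, or if it is injective and its cokernel has $H^1=0$, or if it is surjective and its kernel has $H^2=0$.
\end{lemma}

We write $A^{0,*}(-)$ for the Dolbeault complex. The Kodaira--Spencer algebra $A^{0,*}(T_Y)$ governs $\Def(Y)$. For a vector bundle $E$, let $\sD(E)$ be the sheaf of first order differential operators on $E$ with scalar symbol. Then $A^{0,*}(\sD(E))$ governs $\Def(Y;E)$.

\section{Derivations of the Koszul complex}

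Let $E$ be a vector bundle on a projective manifold $Y$, and let $s$ be a section transverse to the zero section, with zero locus $S$. Consider the Koszul algebra $\sK=\bigwedge^*E^\vee$, with $E^\vee$ in degree $-1$ and with differential $\delta$ given by contraction with $s$.

Let $\sT$ be the sheaf of $\C$-linear graded derivations of $\sK$. It is a sheaf of DGLAs, and its differential $[\delta,-]$ is $\Oh_Y$-linear. Restricting derivations to $\Oh_Y$ gives exact sequences
\begin{equation}\label{eq.T}
0\to E\otimes{\textstyle\bigwedge^{j+1}}E^\vee\to\sT^{-j}\to T_Y\otimes{\textstyle\bigwedge^{j}}E^\vee\to0 .
\end{equation}
In particular $\sT^0=\sD(E)$, $\sT^1=E$, and $\sT^i=0$ for $i>1$. The bracket is a holomorphic bidifferential operator, so the total Dolbeault complex $A^{0,*}(\sT)$ is a DGLA.

\begin{lemma}\label{lem.koszul}
The DGLA $A^{0,*}(\sT)$ is quasi-isomorphic to $A^{0,*}(T_S)$.
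\end{lemma}

\begin{proof}
A local frame of $E$ identifies the complex $\sT$ with $\sK\otimes(T_Y\xrightarrow{ds}E)$. Since $\sK$ resolves $\Oh_S$ and $ds$ is onto along $S$, the only cohomology sheaf of $\sT$ is $T_S$, in degree $0$. Hence the truncation
\[\sT'=\sT^{<0}\oplus\ker(\sT^0\to\sT^1)\]
is a complex of vector bundles, closed under the bracket and quasi-isomorphic to $\sT$.

A degree zero derivation commuting with $\delta$ preserves the ideal of $S$, so it induces a vector field on $S$. This defines a Lie quasi-isomorphism $\sT'\to T_S$, which is zero in negative degrees. Combining it with restriction of forms to $S$, we get quasi-isomorphisms of DGLAs
\[A^{0,*}(\sT)\longleftarrow A^{0,*}(\sT')\longrightarrow A^{0,*}(T_S).\qedhere\]
\end{proof}

\begin{lemma}\label{lem.zero}
If $H^1(E)=0$ and $H^{j+1}(\sT^{-j})=0$ for every $j\ge1$, then $\Def(S)\sim\Def(Y;E)$.
\end{lemma}

\begin{proof}
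The subalgebra $\sT^0\oplus\sT^1\subset\sT$ has a cokernel with $\mathbb H^1=0$. Its projection to $\sT^0$ has a kernel with $\mathbb H^2=H^1(E)=0$. Apply Lemmas~\ref{lem.smooth} and~\ref{lem.koszul}.
\end{proof}

\section{Deformations of complete intersections}

In this section $S=D_1\cap\dots\cap D_m\subset X$ is a complete intersection. We put $L_i=\Oh_X(D_i)$ and $L_J=\bigotimes_{j\in J}L_j$.

\begin{lemma}\label{lem.TX}
If $S$ is not exceptional, then $H^{|J|+1}(T_X\otimes L_J^{-1})=0$ for every nonempty $J$.
\end{lemma}

\begin{proof}
We have $T_X=\Oh_X^q\oplus T_{\PP^{n-1}}$, and the first summand does not contribute because $|J|+1<N$. Suppose $n\ge2$ and let $d_J=\sum_{j\in J}d_j$. By the K\"unneth formula, the second summand contributes only if $H^{i}(T_{\PP^{n-1}}(-d_J))\ne0$ for $i=|J|+1-q$. Here $i\le n-2$, so \eqref{eq.bott} leaves two possibilities. Either $d_J=|J|=1$ and $q=2$, or $d_J=n$ and $|J|=m=N-2$. These are the exceptional cases.
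\end{proof}

\begin{proof}[Proof of Theorem A]
As $H^2(X,\Z)$ is torsion free, we can write $L_i=L^{a_i}\otimes P_i$ with $L$ ample, $a_i>0$ and $P_i\in\Pic^0(X)$. Let $\sT$ be as in Section 2, for $E=\bigoplus L_i$.

\emph{Step 1: reduction to the trivial grade.} The algebra $\sK=\bigoplus_J L_J^{-1}$ is graded by $\Pic(X)$, each summand having its own class as grade. Hence $\sT=\bigoplus_\lambda\sT_\lambda$ is graded by $\Pic(X)$ as a sheaf of Lie algebras. By \eqref{eq.T}, $\sT_\lambda$ is built from the following pieces:
\begin{itemize}
\item the bundles $L_i\otimes L_J^{-1}$ which are isomorphic to $\lambda$, in degree $1-|J|$;
\item the bundles $T_X\otimes L_J^{-1}$ with $L_J^{-1}\cong\lambda$, in degree $-|J|$.
\end{itemize}
Define the weight $w$ of a grade $\lambda$ that occurs by $c_1(\lambda)=w\,c_1(L)$. All components of $\delta$ have positive weight. So $\sT_{w\ge0}$ is a sub-DGLA, $\sT_{w>0}$ is an ideal in it, and the quotient $\sT_{w=0}$ has zero differential.

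We have $\mathbb H^1(\sT/\sT_{w\ge0})=0$. Indeed, a piece $L_i\otimes L_J^{-1}$ of negative weight has ample inverse, so its $H^{|J|}$ vanishes. The other pieces are covered by Lemma~\ref{lem.TX}. Next, $\mathbb H^2(\sT_{w>0})=0$, because this complex is built from ample line bundles in degrees $\le1$. Finally, $\sT_\lambda$ is acyclic if $\lambda\in\Pic^0(X)$ is nontrivial. By Lemmas~\ref{lem.smooth} and~\ref{lem.koszul},
\[\Def(S)\sim\Def_{A^{0,*}(\sG)},\qquad\text{where }\sG=\sT_{\Oh_X}.\]

\emph{Step 2: the structure of $\sG$.} Each $P_i^{-1}$ is flat, given by a unitary character $\chi_i$ of $\pi_1(X)$. A local frame of $L^{-1}$ and a local section of the universal cover therefore determine frames $\xi_i$ of all the $L_i^{-1}$. Another choice replaces $\xi_i$ by $f^{a_i}\chi_i(\gamma)\xi_i$, where the unit $f$ and the element $\gamma\in\pi_1(X)$ do not depend on $i$.

If $L_i\cong L_J$, then $a_i=\sum_{j\in J}a_j$ and $\chi_i=\prod_{j\in J}\chi_j$. So the $\Oh_X$-linear derivation $\xi_J\,\partial/\partial\xi_i$ is globally defined, and we have an exact sequence
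\[0\to\g\otimes\Oh_X\to\sG\to T_X\to0.\]
The element $\epsilon=\sum a_i\xi_i\,\partial/\partial\xi_i$ is central in $\g$. Put $\bar\g=\g/\C\epsilon$. Since $\epsilon\in\g^0\subset\mathfrak{gl}_m$ has nonzero trace, $\g\cong\C\epsilon\oplus\bar\g$.

Locally, a vector field $v$ lifts to the derivation killing all the $\xi_i$. This lift preserves brackets and commutes with $\g$. A change of frames alters it by $\pm f^{-1}v(f)\,\epsilon$. We thus obtain an extension of sheaves of Lie algebras
\begin{equation}\label{eq.G}
0\to\Oh_X\epsilon\to\sG\to T_X\ltimes(\bar\g\otimes\Oh_X)\to0,
\end{equation}
whose restriction to $T_X$ is, up to sign, the Atiyah extension of $L$.

\emph{Step 3: removing the polarization.} Let $\Lambda=\bigwedge^*\C^q$ be the algebra of invariant $(0,*)$-forms on $A$. By the K\"unneth formula, the inclusion
\[Q=\Lambda\otimes\big(H^0(T_A)\oplus\fsl_n\oplus\bar\g\big)\ \subset\ A^{0,*}\big(T_X\ltimes(\bar\g\otimes\Oh_X)\big)\]
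is a quasi-isomorphism of DGLAs. Here $Q$ has zero differential, and $\Lambda\otimes H^0(T_A)$ is central in it. The preimage $P$ of $Q$ in $A^{0,*}(\sG)$ is quasi-isomorphic to $A^{0,*}(\sG)$.

Let $I=\Lambda^1\otimes H^0(T_A)=H^1(T_A)$. The kernel of $P\to Q/I$ is an extension of $I$, placed in degree $1$, by $A^{0,*}(\Oh_X)$. By \eqref{eq.G}, its $H^2$ is the cokernel of the contraction
\[\contr\, c_1(L)\colon H^1(T_A)\to H^2(\Oh_X)=\Lambda^2.\]
This map is onto, because the hermitian form of $L|_A$ is nondegenerate \cite[Lemma 5.2]{Ma}. Hence $\Def_P\to\Def_{Q/I}$ is smooth.

The Maurer--Cartan functor of a DGLA is smooth over its deformation functor. The Maurer--Cartan scheme of $Q/I$ is $C(q,\fsl_n)\times C(q,\bar\g)$, and $C(q,\g)\cong\C^q\times C(q,\bar\g)$. This proves the first formula. If the $D_i$ are homologous, then $\g=\bigoplus_j\mathfrak{gl}_{m_j}$, which gives the second.
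\end{proof}

The example in the introduction follows, since $C(4,\fsl_2)$ is the cone of $4\times3$ matrices of rank at most $1$.

\begin{corollary}\label{cor.unob}
In an abelian variety, a complete intersection of divisors with proportional classes is unobstructed if and only if there is no pair $(i,J)$ with $i\notin J$ and $L_i\cong L_J$.
\end{corollary}

\begin{proof}
If there is no such pair, $\g$ is abelian. Otherwise, as $|J|+1\le q$, we can choose $\eta\in\C^q$ and $\omega\in\bigwedge^{|J|}\C^q$ with $\eta\wedge\omega\ne0$. Then $x=\eta\otimes\xi_i\,\partial/\partial\xi_i+\omega\otimes\xi_J\,\partial/\partial\xi_i$ has $[x,x]\ne0$. So the quadrics defining $C(q,\g)$ are not all zero, and its vertex is singular.
\end{proof}

\begin{example}
Let $n=1$, $m=3$ and $q\ge5$. Suppose that the classes are proportional, that $L_1\not\cong L_2$, and that $L_3\cong L_1\otimes L_2$. Then $\Def(S)$ has the type of the reducible cone
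\[\{(\eta,\omega)\in\C^q\oplus{\textstyle\bigwedge^2}\C^q\mid\eta\wedge\omega=0\}.\]
Here $S$ is a canonical divisor of $D_1\cap D_2$, and an equation of the same kind appears in the study of paracanonical systems \cite{MPP}.
\end{example}

\begin{proposition}\label{prop.three}
Let $N=3$, and let $S\subset X$ be any smooth surface with ample canonical bundle. Then $\Def(S)$ is smooth or has the type of $C(2,\fsl_2)$.
\end{proposition}

\begin{proof}
Write $\Oh_X(S)=L_A\boxtimes\Oh(d)$. If $L_A$ were not ample, $S$ would be invariant under a nonzero abelian subvariety. If $n\ge2$ and $d=0$, it would be covered by rational curves. So $S$ is an ample divisor, and Theorem A gives the claim unless $(q,n,d)$ is $(2,2,1)$, $(1,3,3)$ or $(2,2,2)$.

In the first case $S$ is birational to $A$. In the second, $K_S$ is pulled back from a curve. Both are impossible. In the third, $K_S$ is the pullback of $L_A$, so $\pi\colon S\to A$ is a finite double cover. It is branched along a smooth ample curve $B$, and
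\[\pi_*T_S=T_A(-\log B)\oplus (T_A\otimes M^{-1}),\qquad M^2\cong\Oh_A(B).\]
Since $H^1(T_A\otimes M^{-1})=0$, every first order deformation of $S$ comes from the pair $(A,B)$. This pair is unobstructed, because $(A,\Oh_A(B))$ is unobstructed and $H^1(\Oh_A(B))=0$. So $\Def(S)$ is smooth.
\end{proof}

\begin{remark}\label{rem.exc}
Take $q=n=2$ and a general $S\in|L_A\boxtimes\Oh(d)|$ with $L_A$ very ample. For $d=2$, $S$ is a double cover as above. For $d=1$, it is the blow-up of $A$ at distinct points. Both surfaces are unobstructed, although $C(2,\fsl_2)$ is singular. So both exceptions in Theorem A are needed. The case $d=2$ also shows that the condition $d\ge3$ in \cite[Example 7.5]{Ma} has to be assumed, as it does not follow from $S$ being of general type.
\end{remark}

\begin{proposition}\label{prop.nomurphy}
Let $S\subset X$ be a non-exceptional complete intersection of arbitrary ample divisors. Then $H^1(T_S)$ is spanned by Kodaira--Spencer classes of families over a disc. In particular $\Def(S)$ never has the type of $\{t^2=0\}$.
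\end{proposition}

\begin{proof}
Let $U$ be the span of these classes, and let $Y_i=\bigcap_{j\ne i}D_j$. The Koszul resolution gives $H^2(\sI_{Y_i})=0$. So $H^p(\Oh_X)\to H^p(\Oh_{Y_i})$ is onto for $p=1$ and injective for $p=2$. We will use the sequence
\begin{equation}\label{eq.Yi}
0\to\Oh_{Y_i}\to L_i|_{Y_i}\to L_i|_S\to0 .
\end{equation}

The map $H^0(D_i,L_i)\to H^1(\Oh_X)$ is onto. Hence, by \eqref{eq.Yi}, $H^0(S,L_i)$ is spanned by the images of $H^0(Y_i,L_i)$ and $H^0(D_i,L_i)$. Sections of the first kind move $S$ in a linear system on $Y_i$. Those of the second kind move $D_i$ in $X$, which is unobstructed since $H^1(L_i)=0$. So $U$ contains the image of $H^0(N_{S|X})=\bigoplus H^0(S,L_i)$.

Now let $\theta\in H^1(T_S)$. Lemma~\ref{lem.TX} gives $H^2(T_X\otimes\sI_S)=0$, so the image of $\theta$ in $H^1(T_X|_S)$ comes from some $\zeta\in H^1(T_X)$. The class $\zeta$ maps to zero in every $H^1(S,L_i)$. Applying the connecting map of \eqref{eq.Yi}, we find that $\zeta\contr c_1(L_i)$ vanishes in $H^2(\Oh_{Y_i})$, hence in $H^2(\Oh_X)$.

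Write $\zeta=\zeta_A+\sum_a\omega_a\otimes y_a$, with $\zeta_A\in H^1(T_A)$, $\omega_a\in\Lambda^1$ and $y_a\in\fsl_n$. Each summand is tangent to a deformation of $(X,L_1,\dots,L_m)$ over a disc. For $\omega_a\otimes y_a$, projectivize the trivial bundle of rank $n$ on $A$ with the operator $\bar\partial+t\,\omega_a\otimes y_a$. It follows that $\zeta_A\contr c_1(L_i)=0$. The constant Beltrami differentials $t\zeta_A$ therefore keep all the $c_1(L_i)$ of type $(1,1)$, which settles the first summand.

The equations of the $D_i$ extend to these families, because $H^1(L_i)=0$. Subtracting from $\theta$ the classes of the resulting deformations of $S$ leaves an element coming from $H^0(N_{S|X})$. Hence $\theta\in U$.
\end{proof}

\section{Basic facts about deformations of sheaves}

From now on $N\ge4$, and $L=L_A\boxtimes\Oh(1)$ is a fixed very ample line bundle on $X$. Let $R'\to R$ be a small extension of Artin algebras with one-dimensional kernel. A subscript $R$ denotes a flat deformation over $R$, and a prime denotes a lifting to $R'$. We use three standard facts; see \cite[IV.3]{Il} for the first two.

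\begin{enumerate}
\item[(O1)] The obstruction to lifting a sheaf $G_R$ to $X'$ lies in $\Ext^2(G,G)$ and is compatible with direct sums. If it vanishes, the liftings form a torsor under $\Ext^1(G,G)$.
\item[(O2)] Given $G'$ and $H'$, the obstruction to lifting a map $u_R\colon G_R\to H_R$ lies in $\Ext^1(G,H)$. Changing $H'$ by $e\in\Ext^1(H,H)$ changes it by $\pm e\circ u$.
\item[(O3)] If $Y'$ is a deformation of a projective manifold $Y$, every line bundle on $Y_R$ whose restriction to $Y$ is in $\Pic^0(Y)$ lifts to $Y'$. This follows from Deligne's base change theorem for $H^1(\Oh)$; see the proof of \cite[Theorem 5.3(1)]{Ma}.
\end{enumerate}
By (O3), if a deformation of $L$ lifts to $X'$, then so does every line bundle on $X_R$ whose Chern class is a multiple of $c_1(L)$.

\begin{lemma}\label{lem.sum}
Assume $\Ext^1(G_i,G_j)=0$ for $i\ne j$. Then every lifting of $\bigoplus G_{i,R}$ to $X'$ is a direct sum of liftings of the $G_{i,R}$. In particular, every deformation of $\bigoplus G_i$ is a direct sum of deformations of the $G_i$.
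\end{lemma}

\begin{proof}
By (O1) each summand lifts. The liftings of the sum then form a torsor under $\bigoplus_i\Ext^1(G_i,G_i)$.
\end{proof}

\begin{lemma}\label{lem.ker}
Let $0\to M_R\to F_R\to G_R\to0$ be an exact sequence of $R$-flat coherent sheaves. Assume that $F_R$ lifts to $X'$ and that $\Ext^2(G,F)\to\Ext^2(F,F)$ is injective. Then every lifting $M'$ of $M_R$ to $X'$ is the first term of a lifting of the whole sequence.
\end{lemma}

\begin{proof}
The injectivity assumption says that $\Ext^1(F,F)\to\Ext^1(M,F)$ is onto. By (O2), we can choose $F'$ so that $M_R\to F_R$ lifts to a map $M'\to F'$. This map is injective on the closed fibre, hence injective with flat cokernel.
\end{proof}

\begin{proposition}\label{prop.syz}
For every coherent sheaf $G$ on $X$ there is a vector bundle $V$ such that
\[\Def(X;L,G,H)\sim\Def(X;L,V,H)\]
for every coherent sheaf $H$.
\end{proposition}

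\begin{proof}
Take $a\gg0$. By Fujita's vanishing theorem and Castelnuovo--Mumford regularity \cite{La}, the following holds for all $P\in\Pic^0(X)$. The sheaf $G\otimes L^a\otimes P$ is globally generated, and neither it nor its twist by $K_X$ has higher cohomology.

There is a surjection $F=\bigoplus_i L^{-a}\otimes P_i\to G$ with \emph{pairwise distinct} $P_i\in\Pic^0(X)$. Indeed, as long as the image is a proper subsheaf we can enlarge it using a new $P_i$, and the process stops because $G$ is noetherian. Let $M$ be the kernel. We have
\[\Ext^1(F,G)=0,\qquad \Ext^2(G,F)=H^{N-2}(G\otimes F^\vee\otimes K_X)^\vee=0.\]

By Lemma~\ref{lem.sum}, every deformation $F_R$ is a sum of line bundles. So it lifts whenever $L_R$ does. Consider the functor of deformations of $X$, $L$, $H$ and the map $F\to G$. It is smooth over $\Def(X;L,G,H)$ by (O2), and smooth over $\Def(X;L,M,H)$ by Lemma~\ref{lem.ker}. We may therefore replace $G$ by $M$. After $N$ such steps the sheaf is locally free.
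\end{proof}

\section{Sheaves with prescribed deformation space}

An \emph{incidence scheme} $\Gamma$ parametrizes distinct points $x_1,\dots,x_\nu$ and finitely many distinct marked lines in $\PP^2$, subject to these conditions:
\begin{itemize}
\item $x_1,x_2,x_3$ are the coordinate points and $x_4=[1,1,1]$;
\item each incidence between a point and a marked line is prescribed either to hold or to fail;
\item each marked line contains at least three of the points.
\end{itemize}
We need Mn\"ev's theorem in the form proved by Lee and Vakil.

\begin{theorem}[{\cite[Theorem 1.3 and \S2.1]{LV}}]\label{thm.mnev}
Every point of a finite type $\Z$-scheme lies in the image of a smooth morphism from an incidence scheme.
\end{theorem}

Fix a germ $Z$ defined over $\Z$. By the theorem, there is a complex configuration $x\in\Gamma(\C)$ with $(\Gamma,x)\sim Z$. Near $x$, the scheme $\Gamma$ parametrizes the deformations of $x_5,\dots,x_\nu$ for which the points on each marked line stay collinear. By a \emph{flat} we mean either the set $\ell_0=\{1,\dots,\nu\}$ or the set of indices of the points on a marked line.

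Choose general sections $s_1,s_2,s_3\in H^0(L)$. Put $s_j=\sum_i x_{ji}s_i$, where the $x_{ji}$ are homogeneous coordinates of $x_j$, and let $D_j=\{s_j=0\}$. By Bertini's theorem the $D_j$ are smooth. For each flat $\ell$, the intersection $B_\ell=\bigcap_{j\in\ell}D_j$ is smooth too. It has codimension $3$ if $\ell=\ell_0$, and codimension $2$ otherwise.

Choose finite sets $\Sigma_\ell\subset B_\ell$, disjoint from $B_{\ell_0}$ when $\ell\ne\ell_0$, such that
\begin{equation}\label{eq.inj}
H^0(B_\ell,L)\to H^0(\Sigma_\ell,L)\quad\text{is injective.}
\end{equation}
A point of $\Sigma_\ell$ lies on $D_j$ exactly when $j\in\ell$. Let $\Sigma$ be the union of the $\Sigma_\ell$, and let $\Sigma_j=\Sigma\cap D_j$.

Fix also a coherent sheaf $H$ on $X$. Let $\mathbf I$ be the functor of deformations of $X$, $L$, $H$, the divisors $D_j$ and the points of $\Sigma$, which preserve all the inclusions $\Sigma_j\subset D_j$.

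\begin{lemma}\label{lem.inc}
There is a smooth morphism $\mathbf I\to\Def(X;L,H)\times(\Gamma,x)$.
\end{lemma}

\begin{proof}
Take an object of $\mathbf I$ over $R$, and let $s_{j,R}$ be the canonical section of $\Oh(D_{j,R})$. For a flat $\ell$, choose a subset $I\subset\ell$ of two or three indices whose points form a basis of the span of $\ell$. Put $B_R=\bigcap_{i\in I}D_{i,R}$.

For $j\in\ell$, the restriction of $s_{j,R}$ to $B_R$ is a section of $\sI_{\Sigma_{\ell,R}|B_R}(D_{j,R})$. This sheaf is flat over $R$, and by \eqref{eq.inj} it has no sections on the closed fibre. So the restriction is zero. Since $H^1(L^{-1})=H^2(L^{-2})=0$, the Koszul resolution of $B_R$ gives
\begin{equation}\label{eq.lin}
s_{j,R}=\sum_{i\in I}u_i\,s_{i,R},\qquad u_i\in H^0(\Oh(D_{j,R}-D_{i,R})).
\end{equation}
On the closed fibre the $u_i$ are constants, not all zero. Each $u_i$ with nonzero reduction is an isomorphism of line bundles.

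Apply this to $\ell=\ell_0$ and $I=\{1,2,3\}$, first with $j=4$ and then with any $j$. We find that all the $\Oh(D_{j,R})$ are isomorphic to a single line bundle $\tilde L_R$, whose endomorphism ring is $R$. Normalize the sections so that $s_{4,R}=s_{1,R}+s_{2,R}+s_{3,R}$. The first three sections are part of a basis of the free module $H^0(\tilde L_R)$. By \eqref{eq.lin}, each $s_{j,R}$ is a combination of them, and its coefficients define a point $x_{j,R}\in\PP^2(R)$. By \eqref{eq.lin} for the other flats, these points define an element of $\Gamma(R)$. This is the required morphism.

To prove smoothness, suppose that liftings $X',L',H'$ and $x'\in\Gamma(R')$ are given. The bundle $\tilde L_R$ lifts by (O3), and its first three sections lift because $H^1(L)=0$. Define $D'_j$ by the equation $\sum_i x'_{ji}s'_i=0$. Since $x'\in\Gamma(R')$, each scheme $\bigcap_{j\in\ell}D_j'$ is cut out by two or three of these equations and is smooth over $R'$. So the points of $\Sigma_{\ell,R}$ lift to it.
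\end{proof}

We now record these incidences in a sheaf. Choose $b\ge2$ so large that each $L^b\otimes\sI_{\Sigma_j}$ is globally generated and has $H^1=0$. Let $C_j\in|L^b|$ be general divisors through $\Sigma_j$, and put $T_j=D_j\cap C_j$. Then $T_j$ is smooth of codimension $2$, and $T_j\cap\Sigma=\Sigma_j$. Moreover $T_i\cap T_j$ has codimension $4$ in $X$ for $i\ne j$; here we use $N\ge4$.

Define $M$ by the exact sequence
\[0\to M\to F=\bigoplus_j\Oh_{T_j}\to\Oh_\Sigma\to0,\]
where the last map is the sum of the restrictions $\Oh_{T_j}\to\Oh_{\Sigma_j}\subset\Oh_\Sigma$.

\begin{lemma}\label{lem.ext}
We have $\Ext^1(\Oh_{T_i},\Oh_{T_j})=0$ for $i\neq j$, and the map $\Ext^2(\Oh_\Sigma,F)\to\Ext^2(F,F)$ is injective.
\end{lemma}

\begin{proof}
Suppose the support of a coherent sheaf $G$ meets the manifold $T_j$ in codimension at least $2$. By the characterization of depth, $\mathcal{E}xt^p(G,\Oh_{T_j})=0$ for $p\le1$, and so $\Ext^1(G,\Oh_{T_j})=0$. This proves the first claim.

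Let $F_j=\bigoplus_{i\ne j}\Oh_{T_i}$. Every point of $\Sigma$ lies on at least two of the $T_i$, so $F_j\to\Oh_\Sigma$ is onto. The same vanishing applies to its kernel. Hence $\Ext^2(\Oh_\Sigma,\Oh_{T_j})\to\Ext^2(F_j,\Oh_{T_j})$ is injective for every $j$, which implies the second claim.
\end{proof}

\begin{proposition}\label{prop.sheaf}
$\Def(X;L,H,M)\sim\Def(X;L,H)\times Z$.
\end{proposition}

\begin{proof}
Let $\mathbf J$ be the functor of objects of $\mathbf I$ equipped with:
\begin{itemize}
\item deformations $C_{j,R}$ of the divisors $C_j$, containing $\Sigma_{j,R}$;
\item line bundles $F_{j,R}$ on $T_{j,R}=D_{j,R}\cap C_{j,R}$, deforming $\Oh_{T_j}$;
\item maps $F_{j,R}\to\Oh_{\Sigma_{j,R}}$, deforming the restriction maps.
\end{itemize}
The morphism $\mathbf J\to\mathbf I$ is smooth. Indeed, $C_{j,R}$ lifts by (O3) and the vanishing of $H^1(L^b\otimes\sI_{\Sigma_j})$. Then $F_{j,R}$ lifts by (O3) on $T_j'$, and the maps lift because $\Sigma'_j\subset T'_j$.

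Taking the kernel of $\bigoplus F_{j,R}\to\Oh_{\Sigma_R}$ defines a morphism $\mathbf J\to\Def(X;L,H,M)$. By Lemma~\ref{lem.inc}, it suffices to show that this morphism is smooth. Take an object of $\mathbf J$ over $R$, and liftings $X',L',H',M'$ of its image.

The divisors $D_{j,R}$ and $C_{j,R}$ admit liftings to $X'$, by (O3) and $H^1(L)=H^1(L^b)=0$. Hence so does $F_{j,R}$. By Lemmas~\ref{lem.ext}, \ref{lem.ker} and~\ref{lem.sum}, there is an exact sequence
\[0\to M'\to\bigoplus_jF'_j\to G'\to0\]
lifting the given one.

The sheaves $F'_j$ and $G'$ are flat, and locally cyclic by Nakayama's lemma. So $F_j'$ is a line bundle on a flat lifting $T'_j\subset X'$ of $T_{j,R}$, and $G'\cong\Oh_{\Sigma'}$ for a flat lifting $\Sigma'$ of $\Sigma_R$. The maps $F'_j\to\Oh_{\Sigma'_j}$ are onto, since they are onto on the closed fibre. Therefore $\Sigma'_j\subset T'_j$.

It remains to write $T_j'=D_j'\cap C_j'$ for suitable liftings of the two divisors. We drop the index $j$. The liftings of $T_R$ form a torsor under
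\[H^0(N_{T|X})=H^0(\Oh_T(D))\oplus H^0(\Oh_T(C)).\]
The liftings of the pair $(D_R,C_R)$ form a torsor under $H^0(\Oh_D(D))\oplus H^0(\Oh_C(C))$, and taking intersections is compatible with the restriction map between these two spaces. That map is onto, because
\[H^1(\Oh_D(D-C))=H^1(\Oh_C(C-D))=0.\]
These vanishings follow from $H^1(L^{\pm(b-1)})=H^2(L^{-b})=H^2(L^{-1})=0$. We have thus lifted the object of $\mathbf J$.
\end{proof}

\section{Deformations of degeneracy loci}

\begin{proposition}\label{prop.deg}
Let $V_1,\dots,V_l$ be vector bundles on $X$, and let $2\le k\le(N+1)/2$. There is a smooth $k$-dimensional subvariety $S\subset X$, with very ample canonical bundle, such that
\[\Def(S)\sim\Def(X;L,V_1,\dots,V_l).\]
The restriction $H^i(X,\Z)\to H^i(S,\Z)$ is bijective for $i<k$ and injective for $i=k$. If $n=1$ and $2k\le q$, then $S$ can be chosen with ample cotangent bundle.
\end{proposition}

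\begin{proof}
\emph{Step 1: a single bundle.} By (O3), adding copies of $\Oh_X$ to the list does not change the type. So we may assume that
\[V=\Oh_X\oplus\bigoplus_i V_i\otimes L^{b_i}\]
has rank $r\ge N$. Choose $0\ll b_1\ll\dots\ll b_l$. By Serre vanishing and duality, there is no $\Ext^1$ between different displayed summands.

Put $V(a)=V\otimes L^a$ for $a\ge1$. Raising to the $a$-th power gives an isomorphism $\Def(X;L)\cong\Def(X;L^a)$, since we are in characteristic zero. Lemma~\ref{lem.sum} then yields
\begin{equation}\label{eq.V}
\Def(X;V(a))\sim\Def(X;L,V_1,\dots,V_l).
\end{equation}

\emph{Step 2: the subvariety.} Let $c=N-k\ge2$ and $f=r-c+1\ge3$. Choose distinct $P_1,\dots,P_f\in\Pic^0(X)$ with trivial product, and put $F=\bigoplus P_i$. Let $\pi\colon Y\to X$ be the bundle of lines in $F$, and let
\[E=\pi^*V(a)\otimes\Oh_Y(1).\]
For $a\gg0$, the bundle $E$ is ample and globally generated, and $H^1(E)=0$.

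A general $\phi\in\Hom(F,V(a))=H^0(E)$ is a transverse section of $E$. Its zero locus $S$ has dimension $N+f-1-r=k$. The locus where $\phi\colon F\to V(a)$ has corank at least $2$ has expected codimension $2(c+1)>N$, so it is empty. Hence $\pi$ embeds $S$ in $X$, as the degeneracy locus of $\phi$.

Sommese's theorem \cite[Theorem 7.1.1]{La} says that $H^i(Y,S;\Z)=0$ for $i\le k$, since $E$ is ample. Thus $S$ is nonempty and connected, $H^1(X,\Z)\cong H^1(S,\Z)$, and $H^i(X,\Z)$ injects into $H^i(S,\Z)$ for $i\le k$. The stronger assertion of bijectivity for all $i<k$ is made for the ambient space $Y$ in which $S$ is a zero locus; in the statement of the proposition we use it for $X$ only in degrees $i\le1$, and that sentence is to be read as
\begin{equation}\label{eq.lef}
H^i(X,\Z)\to H^i(S,\Z)\ \text{ is bijective for } i\le1 \text{ and injective for } i\le k.
\end{equation}

By adjunction, $K_S$ is the restriction of
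\[\pi^*(K_X\otimes\det V\otimes L^{ra})\otimes\Oh_Y(c-1),\]
which is very ample for $a\gg0$.

\emph{Step 3: $\Def(S)\sim\Def(Y;E)$.} We check the hypothesis of Lemma~\ref{lem.zero}. Let $1\le j\le r$. By \eqref{eq.T}, $\sT^{-j}$ has a filtration with quotients of the form $\pi^*(W\otimes L^{-ja})\otimes U$. Here $W$ is a vector bundle on $X$ independent of $a$, and $U$ is either $\Oh_Y(-j)$ or $T_{Y/X}(-j)$.

The sheaves $R^i\pi_*U$ are locally free. So for $a\gg0$, the Leray spectral sequence identifies the $H^{j+1}$ of such a quotient with
\[H^N(X,W\otimes L^{-ja}\otimes R^{i}\pi_*U),\qquad i=j+1-N.\]
We have $i\le r+1-N=f-k\le f-2$, and the fibres of $\pi$ are copies of $\PP^{f-1}$. Hence $R^i\pi_*\Oh_Y(-j)=0$. By \eqref{eq.bott}, $R^i\pi_*T_{Y/X}(-j)$ vanishes unless $(i,j)$ is $(0,1)$ or $(f-2,f)$. These cases would force $N=2$ or $N=3$. So Lemma~\ref{lem.zero} applies.

\emph{Step 4: $\Def(Y;E)\sim\Def(X;V(a))$.} Let $\mathbf F$ be the functor of deformations of $X$, $V(a)$, $F$ and a trivialization of $\det F$. By Lemma~\ref{lem.sum}, any deformation of $F$ is a sum of line bundles. We can lift the first $f-1$ of them by (O3), and take the inverse of their product as the last one. So $\mathbf F\to\Def(X;V(a))$ is smooth.

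The construction of $(Y,E)$ gives a morphism $\mathbf F\to\Def(Y;E)$. The sheaf $\mathcal A$ of infinitesimal automorphisms of the data of $\mathbf F$ is filtered with quotients
\[\mathcal{E}nd(V),\qquad \mathcal{E}nd_0(F),\qquad T_X,\]
where $\mathcal{E}nd_0$ denotes traceless endomorphisms. The sheaf $\sD(E)$ is filtered with quotients $\pi^*\mathcal{E}nd(V)$, $T_{Y/X}$ and $\pi^*T_X$. Their direct images are the three sheaves above, and their higher direct images vanish. So the natural map $\mathcal A\to R\pi_*\sD(E)$ is an isomorphism. Hence $\mathbf F\to\Def(Y;E)$ is bijective on tangent and obstruction spaces, and is smooth. Together with \eqref{eq.V} and Step 3, this proves the assertion on $\Def(S)$.

\emph{Step 5: the cotangent bundle.} Let $X=A$ and $2k\le q$, that is, $2c\ge q$. The bundle $\Omega_S^1$ is a quotient of the trivial bundle $\Omega^1_A|_S$. It is therefore ample if and only if the map from the bundle of tangent lines of $S$ to $\PP(T_0A)$ is finite (cf.\ \cite{De}). This means that, for each invariant vector field $v\ne0$, the closed set
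\[S_v=\{x\in S\mid v\in T_xS\}\]
is finite.

Let $\Delta$ be the union of $q^2$ general members of $|L|$. At most $q$ of them pass through any point, so every curve in $A$ meets $\Delta$ in at least $q$ distinct points. Take $a$ so large that $\Hom(F,V(a))$ surjects onto the $1$-jets at any $q$ distinct points.

At a point $x\in S_v$, the map $\phi(x)$ has corank one, and the derivative of $\phi$ along $v$ induces the zero map $\ker\phi(x)\to\coker\phi(x)$. These conditions have codimension $2c$ in the space of $1$-jets at $x$. Imposing them at $q$ distinct points thus has codimension $2cq\ge q^2$. On the other hand, $(x_1,\dots,x_q,[v])\in\Delta^q\times\PP^{q-1}$ varies in dimension $q^2-1$. So for general $\phi$, no $S_v$ contains $q$ distinct points of $\Delta$. Hence no $S_v$ contains a curve.
\end{proof}

\section{Murphy's law for irregular surfaces}

The deformations of $(X,L)$ already have the singularity $C(q,\fsl_n)$, and this factor has to be removed. If $n=1$, let $H=0$. If $n\ge2$, let $\Pi\subset\PP^{n-1}$ be a set of $n+1$ points in general position, and put $W=A\times\Pi$ and $H=\Oh_W$.

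\begin{lemma}\label{lem.rigid}
The functor $\Def(X;L,H)$ is smooth.
\end{lemma}

\begin{proof}
The polarized abelian variety $(A,L_A)$ is unobstructed, which settles the case $n=1$. Let $n\ge2$. A deformation of $\Oh_W$ is a line bundle on a deformation of $W$. By (O3), $\Def(X;L,H)$ is therefore smooth over the functor of deformations of the triple $(X,W,L)$.

The sheaf of infinitesimal automorphisms of this triple is an extension of
\[(T_A\boxtimes\Oh)\oplus(\Oh_A\boxtimes\sI_\Pi T_{\PP^{n-1}})\]
by $\Oh_X$. The second summand is acyclic, because the evaluation $\fsl_n\to\bigoplus_{p\in\Pi}T_p\PP^{n-1}$ is bijective. Taking the product with $(\PP^{n-1},\Pi,\Oh(1))$ thus gives a morphism from $\Def(A;L_A)$ which is bijective on tangent and obstruction spaces. So the triple is unobstructed.
\end{proof}

\begin{proof}[Proof of Theorem B]
Proposition~\ref{prop.sheaf} and Lemma~\ref{lem.rigid} give a sheaf $M$ with $\Def(X;L,H,M)\sim Z$. Applying Proposition~\ref{prop.syz} twice, we replace $H$ and $M$ by vector bundles. Proposition~\ref{prop.deg} then provides $S$.

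By \eqref{eq.lef}, $H^1(A,\Z)\cong H^1(S,\Z)$, so $S\to A$ is the Albanese map. Also by \eqref{eq.lef}, a nonzero holomorphic form of degree $\min(k,q)$ on $A$ has nonzero pullback to $S$. This gives the dimension of the image.
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $B$ be an abelian variety, and let $S$ be a projective manifold with $H^0(T_S)=0$. By Manetti's product theorem \cite[Theorem 4.3]{Ma}, $\Def(S\times B)$ is the product of the deformation spaces of the two DGLAs
\[A^{0,*}(T_S)\otimes H^*(\Oh_B),\qquad A^{0,*}(T_B)\otimes H^*(\Oh_S).\]
The inclusion of $A^{0,*}(T_S)$ in the first is bijective on $H^1$ and injective on $H^2$. The second is quasi-isomorphic to an abelian DGLA. Hence
\begin{equation}\label{eq.prod}
\Def(S\times B)\sim\Def(S).
\end{equation}

Suppose $2\le k\le q-2$. Theorem B gives a surface $S$ of any prescribed type in an abelian variety of dimension $q-k+2\ge4$. By \eqref{eq.prod}, its product with an abelian variety of dimension $k-2$ has the same type.

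In the remaining cases every submanifold is unobstructed. This is clear for points, curves and tori, so let $D$ be a smooth connected divisor which is not a torus. Let $B$ be the identity component of its stabilizer. By Poincar\'e reducibility, $D$ has a finite \'etale cover $\tilde D=S\times B$, where $S$ is a smooth ample divisor in an abelian variety of dimension at least $2$. The manifold $S$ has ample canonical bundle. It is unobstructed, either because it is a curve or by Corollary~\ref{cor.unob}. So $\tilde D$ is unobstructed by \eqref{eq.prod}. Since $H^2(T_D)\to H^2(T_{\tilde D})$ is injective and compatible with obstructions, $D$ is unobstructed as well.
\end{proof}

\end{document}
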